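\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\lk}{lk}
\newcommand{\tbb}{\overline{\operatorname{tb}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{On the maximal Thurston--Bennequin number of Bennequin-sharp knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a non-trivial knot for which the Bennequin inequality is sharp has a Legendrian representative with $\tb=0$, in any contact $3$-manifold, and that this is optimal. In $S^3$, and in every other tight contact $3$-manifold, the maximal Thurston--Bennequin numbers of such knots of genus $g$ are exactly $0,1,\dots,2g-1$. This disproves the conjecture of Li and Wan that $\tb=1$ can always be reached. On the other hand, we prove their conjecture for fibered knots in $S^3$. More generally, the connected binding of an open book of positive genus has a representative with $\tb=1$ in the supported contact structure if the fractional Dehn twist coefficient is less than $1$, and this can fail when the coefficient equals $1$. Thus a conjecture of Etnyre, Li and Tosun is true in the standard $S^3$ and false in general.
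\end{abstract}

\maketitle

\section{Introduction}

The Bennequin inequality bounds the classical invariants of a Legendrian knot from above in terms of the genus. When it is an equality, one can ask for a bound in the other direction: how large can the Thurston--Bennequin number alone be made? In this paper we find the optimal general answer, and show that the answer improves for fibered knots in $S^3$. Our tools are convex surfaces, normal rulings and arcs in open books.

We first fix some terminology. Contact manifolds $(Y,\xi)$ are closed, connected and co-oriented, and $S^3$ carries its standard tight structure $\xi_{std}$. For a null-homologous knot $K\subset Y$ we write $g(K)$ for the genus, and call $K$ non-trivial if $g(K)\geq1$. We write $\tbb_\xi(K)$ for the supremum of $\tb$ over the Legendrian representatives of $K$, and drop the subscript in $S^3$. We call $K$ \emph{Bennequin-sharp} if some Legendrian representative $\Lambda$ satisfies
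\[
\tb(\Lambda)-\rot(\Lambda)=2g(K)-1,
\]
where $\rot$ is computed with some minimal genus Seifert surface. In the language of \cite{LW}, such a knot realizes the three-dimensional Thurston--Bennequin bound.

Rudolph \cite{Rudolph} showed that $\tbb(K)\geq0$ for non-trivial strongly quasipositive knots. Li and Wan \cite[Theorems 1.1 and 1.10]{LW} obtained this bound for non-trivial Bennequin-sharp knots in $S^3$, and in contact manifolds that are determined by their Heegaard Floer contact class. They conjectured that $\tbb_\xi(K)\geq1$ for every non-trivial Bennequin-sharp knot in every contact manifold \cite[Remark 1.11]{LW}. Etnyre, Li and Tosun \cite[Theorem 1.6]{ELT} proved $\tbb_{\xi_K}(K)\geq0$ for a non-trivial fibered knot in the contact structure $\xi_K$ that it supports, and they too conjectured that the bound can be raised to $1$ \cite[Conjecture 1.7]{ELT}. Recently Iida and Suzuki \cite{IS} showed that the Bennequin-sharp knots in $S^3$ are precisely the strongly quasipositive ones.

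We begin by removing the hypothesis on the ambient manifold.

\begin{thm}\label{thm:zero}
If $K$ is a non-trivial Bennequin-sharp knot in any contact $3$-manifold $(Y,\xi)$, then $\tbb_\xi(K)\geq0$.
\end{thm}

This is the easy part of the paper, and its proof combines known arguments. Our first main result is that the bound cannot be improved, whatever the genus.

\begin{thm}\label{thm:geography}
For all integers $g\geq1$ and $0\leq t\leq 2g-1$, there are infinitely many Bennequin-sharp knots $K\subset S^3$ with $g(K)=g$ and $\tbb(K)=t$.
\end{thm}

\begin{rem}
The case $t=0$ disproves the conjecture of Li and Wan. By \cite{IS} the knots are strongly quasipositive, so Rudolph's bound is also optimal in each genus. The simplest example with $t=0$ has genus one. To obtain it, view the fiber surface of the right-handed trefoil as a thickened theta graph, and tie a suitably framed right-handed trefoil into each of its three bands.
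\end{rem}

\begin{cor}\label{cor:tight}
Let $(Y,\xi)$ be tight and let $g\geq1$. The set of values of $\tbb_\xi$ on Bennequin-sharp knots of genus $g$ is $\{0,1,\dots,2g-1\}$.
\end{cor}

\begin{proof}
No other value occurs, by Theorem \ref{thm:zero} and the Bennequin--Eliashberg inequality \cite{Eliashberg}. Place a knot $K$ from Theorem \ref{thm:geography} in a Darboux ball of $Y$. Its genus is unchanged, since a Seifert surface can be surgered along the boundary of the ball, and so it remains Bennequin-sharp. Any Legendrian representative of $K$ in $Y$ lies in a ball, in which it has the knot type $K$. This ball is tight, so after making its boundary convex we can embed it in $(S^3,\xi_{std})$ by \cite{Eliashberg}. Hence $\tbb_\xi(K)=\tbb(K)=t$.
\end{proof}

Fibered knots behave differently. Let $\delta$ be the right-handed Dehn twist about the boundary of the fiber, and let $c(\phi)$ be the fractional Dehn twist coefficient of a monodromy $\phi$. Our second main result is the following.

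\begin{thm}\label{thm:fibered}
Let $K\subset Y$ be a non-trivial fibered knot with monodromy $\phi$. If $\delta^{-1}\phi$ is not right-veering, and in particular if $c(\phi)<1$, then $K$ has a Legendrian representative with $\tb=1$ in $(Y,\xi_K)$.
\end{thm}

The hypothesis always holds in $S^3$, so both conjectures are true for fibered knots there.

\begin{cor}\label{cor:S3}
If $K\subset S^3$ is a non-trivial fibered Bennequin-sharp knot, then $\tbb(K)\geq1$. Consequently $S^3_r(K)$ carries a Stein fillable contact structure for every rational $r<1$.
\end{cor}

\begin{proof}
Sharpness gives $\tau(K)=g(K)$ by \cite{Plamenevskaya}, and then $\xi_K=\xi_{std}$ by \cite{Hedden}. A non-trivial fibered knot in $S^3$ has $|c(\phi)|\leq\frac12$, by results of Gabai and of Kazez and Roberts \cite[Section 4]{KR}. So Theorem \ref{thm:fibered} applies. Smooth $r$-surgery on a representative with $\tb=1$ is contact $(r-1)$-surgery, which for $r<1$ is a sequence of Legendrian surgeries \cite{DG}.
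\end{proof}

The trefoil shows that the bound in Corollary \ref{cor:S3} is attained. The threshold in Theorem \ref{thm:fibered} is also optimal, since $c(\delta)=1$ and we have the following consequence of an argument of Giroux \cite{GirouxBundles}.

\begin{prop}\label{prop:bundle}
If $K$ is the fibered knot of genus $g\geq1$ with monodromy $\delta$, then $\tbb_{\xi_K}(K)=0$.
\end{prop}

\begin{rem}
Proposition \ref{prop:bundle} shows that \cite[Conjecture 1.7]{ELT} is false for general $3$-manifolds. The preprint \cite{ELT} also studies genus one fibered knots, and asserts that $\tbb_{\xi_K}(K)=1$ whenever $\xi_K$ is tight. Theorem \ref{thm:fibered} confirms this when $c(\phi)<1$, but the case $g=1$ of the proposition shows that some condition on the monodromy is needed. Remark \ref{rem:237} gives an independent check.
\end{rem}

\begin{rem}
Our knots in $S^3$ with $\tbb=0$ are built as satellites, and we do not know a hyperbolic example. We also do not determine $\tbb_{\xi_K}(K)$ for a general fibered knot with $c(\phi)\geq1$.
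\end{rem}

\vspace{0.1in}
\noindent{\bf Strategy of the proofs.} For Theorem \ref{thm:zero}, sharpness forces the dividing arcs on a convex Seifert surface to be boundary parallel. After at most one fold, a parallel copy of the knot can then be Legendrian realized away from the dividing set.

For Theorem \ref{thm:geography} we use the fact that a front with an ungraded normal ruling maximizes $\tb$. We start from the torus knot $T_{2,2g+1}$, stabilized negatively until $\tb=t$. It is still Bennequin-sharp, but its zigzags prevent it from having a ruling. We then tie Legendrian trefoils into bands of its Seifert surface. This changes neither the genus of the surface nor $\tb$ and $\rot$. However, a ruling that passes through such a knotted band is free to exchange the roles of the two edges of the band. Three of these exchanges carry a ruling across one zigzag. (Rulings of satellites are studied in general in \cite{NR}; we need only a direct computation.)

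For Theorem \ref{thm:fibered} we view $K$ as the curve of slope $1$ on the boundary of a neighborhood of the binding. This curve meets each page once. We join it to the binding by an arc in each page, and let the arc jump to the right finitely many times. The jumps trace out a Legendrian copy of the curve whose contact framing is the torus framing. The idea of using sequences of disjoint arcs that move to the right comes from Honda, Kazez and Mati\'c \cite{HKM} and Ito and Kawamuro \cite{IK}, who used them to find overtwisted disks. Related sequences appear in Roberts' construction of taut foliations \cite{Roberts}. The extra difficulty here is that the far end of the arc must be made to travel once around the binding.

\vspace{0.1in}
\noindent{\bf Organization.} Section \ref{sec:prelim} collects the background on convex surfaces, rulings and open books. In Section \ref{sec:main} we prove Theorems \ref{thm:zero}, \ref{thm:geography} and \ref{thm:fibered} and Proposition \ref{prop:bundle}, in this order.

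\section{Preliminary}\label{sec:prelim}

\subsection{Convex surfaces}

Let $\Sigma$ be a Seifert surface for a Legendrian knot $\Lambda$ with $\tb(\Lambda)\leq0$. Then $\Sigma$ can be made convex, with dividing set $\Gamma$ and with positive and negative regions $\Sigma_\pm$. We use the following standard facts; see \cite[Sections 3 and 5.3]{Honda} and \cite{Kanda}.

\begin{enumerate}[(C1)]
\item The set $\Gamma$ contains exactly $-\tb(\Lambda)$ arcs, and $\rot(\Lambda)=\chi(\Sigma_+)-\chi(\Sigma_-)$.
\item If $\xi$ is tight, no closed component of $\Gamma$ bounds a disk in $\Sigma$.
\item (Legendrian realization.) Let $C\subset\Sigma\setminus\Gamma$ be a simple closed curve which is \emph{non-isolating}: the closure of every component of $\Sigma\setminus(\Gamma\cup C)$ meets $\Gamma$. After an isotopy of $\Sigma$, the curve $C$ is Legendrian and its contact framing is the framing given by $\Sigma$.
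\item (Folding.) If $C$ is as in (C3) and is non-separating, then $\Sigma$ is isotopic to a convex surface whose dividing set is $\Gamma$ together with two parallel copies of $C$.
\end{enumerate}

\subsection{Fronts and rulings}

We write a front as a word, read from left to right, and number the strands on each vertical line from top to bottom. The letter $l_i$ is a left cusp whose two new strands are in positions $i,i+1$. The letter $r_i$ is a right cusp joining strands $i,i+1$, and $\sigma_i$ is a crossing of these strands. A crossing is positive exactly when its two strands point in the same horizontal direction. If $w$ is the writhe and $d,u$ are the numbers of down and up cusps, then
\[
\tb=w-\tfrac12(d+u),\qquad \rot=\tfrac12(d-u).
\]

\begin{defn}
A \emph{ruling} (that is, an ungraded normal ruling) of a front is a partition of the strands into pairs, on each vertical line between consecutive letters, subject to the following rules.
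\begin{itemize}
\item The two strands of a cusp are paired with each other, and the other pairs do not change at the cusp.
\item At $\sigma_i$, the strands $i$ and $i+1$ are not paired with each other. Either the positions $i$ and $i+1$ exchange partners (a \emph{pass}), or all positions keep their partners (a \emph{switch}).
\item A switch at $\sigma_i$ is allowed only if the pairs containing $i$ and $i+1$ span disjoint or nested intervals.
\end{itemize}
\end{defn}

Rutherford identified a weighted count of rulings with a coefficient of the Kauffman polynomial. Combined with the Kauffman bound on $\tb$, this gives the following.

\begin{thm}[\cite{Rutherford}]\label{thm:ruling}
Let $\Lambda\subset S^3$ be a Legendrian knot of smooth type $K$. If a front of $\Lambda$ has a ruling, then $\tb(\Lambda)=\tbb(K)$. The number of rulings of the front depends only on $K$ and $\tb(\Lambda)$.
\end{thm}

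\subsection{Open books and arcs}

Let $S$ be a compact connected oriented surface with connected boundary, and let $\phi$ be a diffeomorphism that is the identity near $\partial S$. The open book $Y_\phi$ is the quotient of $S\times[0,1]$ by $(y,1)\sim(\phi(y),0)$ and by $(y,t)\sim(y,t')$ for $y\in\partial S$. The contact structure it supports is unique up to isotopy \cite{GirouxICM}.

Fix $x\in\partial S$, and consider properly embedded arcs from $x$ to $\partial S\setminus\{x\}$, up to isotopy fixing the endpoints. Write $a\prec b$ if $a$ and $b$ are not isotopic and, in minimal position, $b$ leaves $x$ to the right of $a$. The map $\phi$ is \emph{right-veering} if no arc satisfies $\phi(a)\prec a$; this does not depend on $x$. We have $c(\delta^{-1}\phi)=c(\phi)-1$, and a map with $c<0$ is not right-veering \cite{HKM,KR}.

\begin{lem}[{\cite[Lemma 5.2]{HKM}; see also \cite[Section 3.1]{IK}}]\label{lem:HKM}
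If $a\prec b$, there are arcs $a=a_0\prec a_1\prec\dots\prec a_k=b$ such that $a_{i-1}$ and $a_i$ have disjoint interiors for each $i$.
\end{lem}

An \emph{arc presentation} is a knot $L\subset Y_\phi$ that is a union of properly embedded arcs $\alpha_i\subset S\times\{t_i\}$ in distinct pages. The endpoints of the arcs are its \emph{vertices}. Call a vector field along $L$ \emph{positive} if it is positively transverse to the pages along the interiors of the arcs, and positively tangent to the binding at the vertices. Positive vector fields form a convex set, so they all define the same framing of $L$, which we call the \emph{positive framing}. The next lemma is the open book version of the familiar passage from grid diagrams to Legendrian knots.

\begin{lem}\label{lem:arcpres}
An arc presentation with its positive framing is isotopic to a Legendrian knot with its contact framing, in the supported contact structure.
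\end{lem}

\begin{proof}
Choose oriented collar coordinates $(s,\theta)$ near $\partial S$, with $s$ increasing outwards, and make the arcs radial near $\partial S$. Call a $1$-form $\lambda$ on $S$ admissible if $d\lambda>0$ and $\lambda=e^sd\theta$ near $\partial S$. Admissible forms make up a convex set.

For each arc $\alpha=\alpha_i$ there is an admissible form that vanishes on $T\alpha$. Indeed, take oriented coordinates $(u,v)$ near $\alpha=\{v=0\}$ that agree, up to constants, with $-(s,\theta)$ near one end and with $(s,\theta)$ near the other. We can choose $f$ with $f'>0$ so that $f(u)\,dv=e^sd\theta$ near both ends. This defines a form near $\partial S\cup\alpha$, which we extend arbitrarily to a form $\lambda'$ on $S$. Each component $R$ of $S$ cut along $\alpha$ has $\int_{\partial R}\lambda'>0$. So there is an area form $\omega$, equal to $d\lambda'$ near $\partial S\cup\alpha$, with $\int_R\omega=\int_{\partial R}\lambda'$ for each $R$. Then $\omega-d\lambda'=d\beta$ for a form $\beta$ supported away from $\partial S\cup\alpha$, and $\lambda'+\beta$ is the required form.

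By convexity there is a path $\lambda_t$ of admissible forms, constant near $t=0$ and $t=1$, such that $\lambda_1=\phi^*\lambda_0$ and $\lambda_{t_i}$ vanishes on $T\alpha_i$. As in \cite{TW}, the form $\lambda_t+N\,dt$ is contact for large $N$, and it extends over the binding as $h_1(r)\,d\theta+h_2(r)\,dt$. The resulting contact structure is supported by the open book. Each $\alpha_i$ is Legendrian, and the Reeb field is a positive vector field along $L$.

It remains to round the corners. Near a vertex we may take the form to be a constant multiple of $d\theta+r^2dt$, so the Reeb field points along $\partial_\theta$, and $L$ consists of two rays in a plane $\theta=\mathrm{const}$. Replace the corner by a smooth embedded curve in this plane along which $\int r^2dt=0$, and take its Legendrian lift. This does not change the isotopy class of $L$ framed by the Reeb field. For a Legendrian knot, that framing is the contact framing.
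\end{proof}

\section{Constructing Legendrian representatives}\label{sec:main}

\subsection{Bennequin-sharp knots in arbitrary contact manifolds}

The Euler characteristic count below is a Legendrian version of the one in \cite{EV} and \cite[Section 2]{IS}. The fold is used as in the proof of \cite[Theorem 1.6]{ELT}.

\begin{proof}[Proof of Theorem \ref{thm:zero}]
Suppose first that $\xi$ is overtwisted. Choose a Legendrian representative of $K$ disjoint from a ball containing an overtwisted disk, and hence arbitrarily many disjoint ones. Connected sum with the boundary of each disk raises $\tb$ by one, so $\tbb_\xi(K)=\infty$.

Now let $\xi$ be tight. Let $\Lambda$ be a representative with a Seifert surface $\Sigma$ of genus $g(K)\geq1$ such that $\tb(\Lambda)-\rot(\Lambda)=-\chi(\Sigma)$. Negative stabilization preserves this equality, so we may assume that $\tb(\Lambda)=-n<0$ and that $\Sigma$ is convex. By (C1),
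\[
\chi(\Sigma_+)+\chi(\Sigma_-)=\chi(\Sigma)+n,\qquad \chi(\Sigma_+)-\chi(\Sigma_-)=\chi(\Sigma)-n.
\]
Thus $\chi(\Sigma_-)=n$, and $\Sigma_-$ has at least $n$ disk components. By (C2), each of them is adjacent to a dividing arc. There are $n$ dividing arcs, and each is adjacent to only one component of $\Sigma_-$. Hence there are exactly $n$ such disks, each adjacent to exactly one arc. In other words, the dividing arcs cut off $n$ disjoint half-disks along $\partial\Sigma$.

So there is a curve $C\subset\Sigma_+$ parallel to $\partial\Sigma$. It bounds a subsurface $\Sigma'$ of genus $g(K)$ that contains all the closed dividing curves. If there is at least one closed dividing curve, then $C$ is non-isolating. If there is none, a non-separating curve in $\Sigma'$ is non-isolating, and folding along it by (C4) creates two. In either case (C3) makes $C$ Legendrian with contact framing given by $\Sigma'$. This is a representative of $K$ with $\tb=0$.
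\end{proof}

\subsection{Knots with prescribed $\tbb$}

For $j\geq1$, define the words
\[
X_j=\sigma_{2j}\,\sigma_{2j-1}\,\sigma_{2j+1}\,\sigma_{2j},\qquad
T_j=(l_{2j+1}\,l_{2j+3}\,\sigma_{2j+2})\;X_j^3\;(\sigma_{2j+2}\,r_{2j+3}\,r_{2j+1}).
\]
The word $l_2\sigma_1^3r_2$ ties a right-handed trefoil into a single strand. The word $T_j$ is the front of this long trefoil together with a small vertical translate of it, inserted into the strands $2j-1$ and $2j$. Thus $T_j$ has no closed components, and it joins each of the positions $2j-1$ and $2j$ on the left to the same position on the right. The two copies cobound an embedded band, swept out by the translation.

\begin{lem}\label{lem:invariants}
Inserting $T_j$ into two oppositely oriented strands changes neither $\tb$ nor $\rot$.
\end{lem}

\begin{proof}
Each $X_j$ has two positive and two negative crossings, and both crossings $\sigma_{2j+2}$ are positive. So $T_j$ has writhe $2$. It has four cusps. Corresponding cusps of the two copies are traversed in opposite directions, so two are up cusps and two are down cusps.
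\end{proof}

The reason for inserting $T_j$ is the following flexibility.

\begin{lem}\label{lem:flip}
Suppose that a pairing $P$ of the strands just before $T_j$ does not pair $2j-1$ with $2j$. Let $P'$ be obtained from $P$ by exchanging the partners of these two strands. Then $P$ can be continued through $T_j$, following the rules for a ruling, so as to end with $P$, and also so as to end with $P'$.
\end{lem}

\begin{proof}
Relabel the positions $2j-1,\dots,2j+4$ as $1,\dots,6$, so that the word becomes
\[
l_3\,l_5\,\sigma_4\,(\sigma_2\sigma_1\sigma_3\sigma_2)^3\,\sigma_4\,r_5\,r_3 .
\]
Pass at the first $\sigma_4$. Now $3$ is paired with $5$ and $4$ with $6$, while $1$ and $2$ are paired with strands outside the positions $1,\dots,6$.

The next twelve crossings involve only the positions $1,\dots,4$, whose four partners lie elsewhere and do not move. Order the positions other than $1,\dots,4$ by going down from position $5$ to the bottom of the front, and then down from the top. Give the four partners the ranks $1,2,3,4$ in this order, and record a pairing by the list of ranks of the partners of $1,2,3,4$. The current list is $(a,b,1,2)$ with $\{a,b\}=\{3,4\}$.

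A pass at $\sigma_i$ transposes entries $i$ and $i+1$ of the list. A switch leaves the list unchanged, and it is allowed if entry $i$ is larger than entry $i+1$. Indeed, in that case either both partners are on the same side and the two pairs are nested, or the partner of $i$ is above, the partner of $i+1$ is below, and the pairs are disjoint.

We switch at all six crossings $\sigma_2$. This is allowed, because the first two entries then always form the set $\{3,4\}$ and the last two form $\{1,2\}$. At the other crossings we proceed as follows.
\begin{itemize}
\item In the first factor, pass at $\sigma_3$. At $\sigma_1$, pass if $(a,b)=(3,4)$ and switch otherwise. The list becomes $(4,3,2,1)$.
\item In the second factor, switch at $\sigma_1$ and at $\sigma_3$.
\item In the third factor, pass at $\sigma_3$, and either switch or pass at $\sigma_1$.
\end{itemize}
The final list is $(4,3,1,2)$ or $(3,4,1,2)$, as we choose. A pass at the last $\sigma_4$ gives the pairs $\{3,4\}$ and $\{5,6\}$, which close up at the right cusps. The two choices end with $P$ and $P'$, in some order.
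\end{proof}

We now prove Theorem \ref{thm:geography}, which we restate with the examples made explicit.

\begin{thm}
Let $g\geq1$, $0\leq t\leq2g-1$ and $m\geq0$. Put $n=2g-1-t$ and
\[
G=l_4\,T_1T_2T_3\,\sigma_2\,r_3,\qquad
\Lambda_m=l_1\,l_3\,\sigma_2^{\,t+1}\;T_1^{\,m}\;G^{\,n}\;\sigma_2\,r_3\,r_1 .
\]
Then $\Lambda_m$ is a Legendrian knot. Its smooth type $K_m$ is Bennequin-sharp, and has $g(K_m)=g$ and $\tbb(K_m)=t$. Infinitely many distinct knots occur among the $K_m$.
\end{thm}

\begin{proof}
{\bf Step 1: classical invariants and genus.} Let $\Lambda'$ be the front obtained by deleting every $T_j$ from $\Lambda_m$. This turns $G$ into $l_4\sigma_2r_3$, which is a crossing $\sigma_2$ and a zigzag in the third strand. So $\Lambda'$ is the standard front $l_1l_3\sigma_2^{2g+1}r_3r_1$ of the torus knot $T_{2,2g+1}$, with $n$ zigzags added.

Orient $\Lambda'$ so that the top strand points to the right. Where there are four strands, their directions are $(\rightarrow,\leftarrow,\leftarrow,\rightarrow)$. Where there are six, they are $(\rightarrow,\leftarrow,\leftarrow,\rightarrow,\leftarrow,\rightarrow)$. All $2g+1$ crossings are positive, and both cusps of each zigzag are up cusps. Hence
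\[
\tb(\Lambda')=2g-1-n=t,\qquad \rot(\Lambda')=-n .
\]
The strands $2j-1$ and $2j$ always have opposite directions. By Lemma \ref{lem:invariants}, $\Lambda_m$ is therefore a knot with the same $\tb$ and $\rot$ as $\Lambda'$.

Shade the regions of the diagram of $\Lambda'$ that lie between strands $2j-1$ and $2j$. This gives the usual genus $g$ Seifert surface of $T_{2,2g+1}$, made of two disks and $2g+1$ half-twisted bands. Inserting $T_j$ replaces a short piece of a shaded strip by a knotted band with the same ends. So $\Lambda_m$ also bounds a Seifert surface of genus $g$. Since $\tb(\Lambda_m)-\rot(\Lambda_m)=2g-1$, the Bennequin inequality shows that $g(K_m)=g$, and $K_m$ is Bennequin-sharp.

{\bf Step 2: a ruling.} We write a pairing by listing its pairs. After $l_1l_3$ the pairing is $(12)(34)$. Switch at the next $t$ crossings, which is allowed since the pairs are disjoint, and pass at the following one. This gives $(13)(24)$. By Lemma \ref{lem:flip} we can continue through $T_1^m$ and end with $(13)(24)$ again.

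In each copy of $G$, we use Lemma \ref{lem:flip} to exchange partners in all three of $T_1,T_2,T_3$, and we pass at $\sigma_2$:
\begin{align*}
(13)(24)&\xrightarrow{\ l_4\ }(13)(26)(45)\xrightarrow{\ T_1\ }(16)(23)(45)\xrightarrow{\ T_2\ }(16)(24)(35)\\
&\xrightarrow{\ T_3\ }(15)(24)(36)\xrightarrow{\ \sigma_2\ }(15)(26)(34)\xrightarrow{\ r_3\ }(13)(24).
\end{align*}
None of the pairings entering $T_1$, $T_2$ or $T_3$ contains $(12)$, $(34)$ or $(56)$, so the lemma does apply. After $G^n$ we thus have $(13)(24)$. A pass at the last crossing gives $(12)(34)$, which closes up at $r_3r_1$. So $\Lambda_m$ has a ruling, and $\tbb(K_m)=t$ by Theorem \ref{thm:ruling}.

{\bf Step 3: infinitely many knots.} After each of the first $m-1$ factors of $T_1^m$, Lemma \ref{lem:flip} lets us have either $(13)(24)$ or $(14)(23)$. The last factor can restore $(13)(24)$ in both cases. So $\Lambda_m$ has at least $2^{m-1}$ rulings. By Theorem \ref{thm:ruling}, the number of rulings of $\Lambda_m$ depends only on $K_m$, so the $K_m$ represent infinitely many knot types.
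\end{proof}

\subsection{Fibered knots}

Let $K$ be the binding of $Y_\phi$, with page $S$ of positive genus. Write
\[
S=S_0\cup\big([0,3]\times\R/\Z\big),
\]
where the collar has oriented coordinates $(s,\theta)$, the boundary $\partial S$ is $\{s=3\}$, and $\phi$ is supported in the interior of $S_0$. Put $S_1=S_0\cup\{s\leq1\}$. Choose $h\colon[0,3]\to[0,1]$ equal to $0$ near $0$ and $3$, and equal to $1$ near $[1,2]$. Define
\[
\rho_t(s,\theta)=(s,\theta+t\,h(s)),
\]
extended by the identity over $S_0$. Then $\rho_1=\delta_{in}^{-1}\delta_{out}$, where $\delta_{in}$ and $\delta_{out}$ are right-handed Dehn twists supported in $0<s<1$ and in $2<s<3$ respectively. Set
\[
\Phi=\phi\,\rho_1,\qquad \psi=\delta_{in}\,\phi^{-1},\qquad\text{so that}\qquad \Phi^{-1}=\delta_{out}^{-1}\,\psi .
\]
The map $\psi$ is supported in $S_1$, where it is a copy of the inverse of $\delta^{-1}\phi$.

The map $(y,t)\mapsto(\rho_t(y),t)$ identifies the open books $Y_\Phi$ and $Y_\phi$, and we work in $Y_\Phi$. Let $D=[1,\frac32]\times[-\eta,\eta]$ be a thin rectangle in the collar, and let $x=(1,0)\in\partial D$. Since $\Phi$ is the identity near $D$, each $y\in D$ gives a closed curve $V_y=\{y\}\times[0,1]$ in $Y_\Phi$.

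\begin{lem}\label{lem:vertical}
Each $V_y$ is isotopic to $K$, and $\lk(V_y,V_{y'})=1$ for distinct $y,y'\in D$.
\end{lem}

\begin{proof}
In $Y_\phi$, the curve $V_y$ with $y=(s,\theta)$ becomes $t\mapsto((s,\theta+t),t)$. It lies on a torus around $K$ and runs once along $K$ in the positive direction, so it is isotopic to $K$. The linking number does not depend on the pair of points, so we may assume that $y'$ has the larger $s$-coordinate. Then $V_{y'}$ is isotopic to $K$ in the complement of $V_y$, and $V_y$ meets a page once, positively.
\end{proof}

Let $F=S\setminus\operatorname{int}D$.

\begin{defn}
A \emph{leg} is a properly embedded arc in $F$ from $x$ to $\partial S$, considered up to isotopy in $F$ fixing its endpoints. A \emph{step} $\gamma\to\gamma'$ is a pair of legs, with representatives that meet only at $x$, such that $\gamma'$ leaves $x$ to the right of $\gamma$. A \emph{chain} is a sequence of steps $\gamma_0\to\gamma_1\to\dots\to\gamma_k$.
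\end{defn}

\begin{prop}\label{prop:chain}
If there is a chain from some leg $\gamma_0$ to $\Phi^{-1}(\gamma_0)$, then $K$ has a Legendrian representative with $\tb=1$ in $\xi_K$.
\end{prop}

\begin{proof}
Let $\gamma_0\to\dots\to\gamma_k=\Phi^{-1}(\gamma_0)$ be the chain, and let $q_i\in\partial S$ be the end of $\gamma_i$. We have $q_k=q_0$, and consecutive ends differ. By moving the ends of the intermediate legs slightly, we can make $q_1,\dots,q_k$ distinct.

Choose $0<t_1<\dots<t_k<1$. Let $\alpha_i\subset S\times\{t_i\}$ be the union of representatives of $\gamma_{i-1}$ and $\gamma_i$ that meet only at $x$. Then $L=\alpha_1\cup\dots\cup\alpha_k$ is an arc presentation with vertices $q_1,\dots,q_k$. (The corner of $\alpha_i$ at $x$ can be smoothed within its page, and this does not affect the positive framing.) By Lemma \ref{lem:arcpres}, it suffices to show that $L$ is isotopic to $K$ and that its positive framing is $1$.

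For $t\in[t_i,t_{i+1}]$, let $\gamma_i(t)$ be an isotopy of legs from the representative of $\gamma_i$ used in $\alpha_i$ to the one used in $\alpha_{i+1}$. Take it to be stationary near both ends of the interval. For $i=k$ the interval runs from $t_k$ through the gluing to $t_1$, which makes sense because $\Phi(\gamma_k)=\gamma_0$. The arcs $\gamma_i(t)\times\{t\}$ sweep out an embedded triangle $\Delta_i$ with vertices $(x,t_i)$, $(x,t_{i+1})$ and $q_i$. Different triangles meet only at the points $(x,t_i)$. One side of $\Delta_i$ lies in $V_x$, and the other two lie in $L$. Pushing across the triangles is therefore an isotopy from $L$ to $V_x$.

Next we follow a push-off through this isotopy. Choose a vector field $v$ on $F$ near $\gamma_i(t)$, depending smoothly on $t$, that points to the left of the leg and is tangent to $\partial F$. We take $v$ to be a fixed field near $x$ and to be $\partial_\theta$ near $\partial S$. For $t$ near $t_i$ we use a single field for both legs of $\alpha_i$. A small push along $v$ gives parallel arcs $\gamma_i(t)^+$. They start at one point $x^+\in\partial D$, and end slightly beyond $q_i$ in the positive direction of the binding.

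For small $\epsilon>0$, let $\Delta_i^+$ be the triangle swept out by $\gamma_i(t)^+\times\{t\}$ for $t\in[t_i+\epsilon,t_{i+1}+\epsilon]$, where the isotopy is kept stationary after $t_{i+1}$. These triangles give an isotopy from the knot
\[
L^+=\bigcup_i\,(\gamma_{i-1}^+\cup\gamma_i^+)\times\{t_i+\epsilon\}
\]
to $V_{x^+}$. The knot $L^+$ is the push-off of $L$ along $v+\partial_t$, which is a positive vector field.

We claim that every $\Delta_i$ is disjoint from every $\Delta_j^+$. They are disjoint on the binding. In any page, a leg is disjoint from its own push-off. The only other arcs of the two families that share a page are $\gamma_i$ and $\gamma_{i-1}^+$, for $t\in[t_i,t_i+\epsilon]$. These are disjoint too: $\gamma_{i-1}^+$ runs along the left side of $\gamma_{i-1}$, whereas $\gamma_i$ meets $\gamma_{i-1}$ only at $x$ and leaves on its right side. This proves the claim.

It follows that the link $L\cup L^+$ is isotopic to $V_x\cup V_{x^+}$. By Lemma \ref{lem:vertical}, $L$ is isotopic to $K$ and $\lk(L,L^+)=1$.
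\end{proof}

To find such a chain we need to control the ends of the legs. For $u\in\R$, the \emph{slide} $\gamma[u]$ of a leg $\gamma$ is obtained by dragging its end a distance $u$ along $\partial S=\R/\Z$ in the positive direction. Explicitly, it is the image of $\gamma$ under the map that is $(s,\theta)\mapsto(s,\theta+u(1-h(s)))$ for $s\geq2$ and the identity elsewhere. For $u=1$ this map is $\delta_{out}^{-1}$, so
\begin{equation}\label{eq:slide}
\Phi^{-1}(\gamma)=\psi(\gamma)[1].
\end{equation}

\begin{lem}\label{lem:spin}
Suppose that there is a chain from $\gamma$ to $\gamma'$, and that $\gamma'$ is not a slide of $\gamma$. Then there is a chain from $\gamma$ to $\gamma'[u]$ for every $u\in\R$.
\end{lem}

\begin{proof}
For a step $\beta\to\beta'$ with ends $q,q'\in\R/\Z$, define its \emph{gap} to be the number $d\in(0,1)$ with $d\equiv q-q'$. Dragging the two ends without letting them collide shows that $\beta[w]\to\beta'[w']$ is a step of gap $d+w-w'$, provided this number is in $(0,1)$. Also, $\beta\to\beta[-w]$ is a step whenever $0<w<1$.

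Suppose that a chain $\gamma=\gamma_0\to\dots\to\gamma_k=\gamma'$ has gaps $d_1,\dots,d_k$, with total $\ell$. For $0\leq u<\ell$, replace $\gamma_i$ by $\gamma_i[u(d_1+\dots+d_i)/\ell]$. This multiplies every gap by $1-u/\ell$ and gives a chain from $\gamma$ to $\gamma'[u]$. For $u<0$, append steps of the form $\beta\to\beta[-w]$. So it suffices to show that any chain from $\gamma$ to $\gamma'$ can be replaced by one whose total gap is larger by $1$.

Given a step $\beta\to\beta'$ with gap $d$, cut $F$ along $\beta\cup\beta'$. The result has two boundary circles. One consists of the right side of $\beta$, the left side of $\beta'$, and the interval $I=[q-d,q]\subset\partial S$. The other contains the complementary interval $O=(q,q+1-d)$. Let $W$ be the component containing the first circle, so that $W$ contains the wedge between $\beta$ and $\beta'$ at $x$. If $W$ is a disk, then $\beta'=\beta[-d]$. Since $\gamma'$ is not a slide of $\gamma$, the chain has a step for which $W$ is not a disk. We refine that step.

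{\bf Case 1:} $\beta\cup\beta'$ does not separate $F$. Then $W$ contains a leg $\beta''$ that leaves $x$ inside the wedge and ends at a point $q+e\in O$, where $0<e<1-d$. The steps $\beta\to\beta''\to\beta'$ have gaps $1-e$ and $d+e$. Their sum is $d+1$, as required.

{\bf Case 2:} $\beta\cup\beta'$ separates $F$. Then $W$ has connected boundary and is not a disk, so it has positive genus. Choose a leg $\beta''\subset W$ from $x$ to the interior of $I$ that does not separate $W$. The steps $\beta\to\beta''\to\beta'$ have total gap $d$. Moreover $\beta\cup\beta''$ does not separate $F$, since its complement is obtained by gluing the connected surface $W\setminus\beta''$ to the other component along $\beta'$. Now apply Case 1 to $\beta\to\beta''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibered}]
If $c(\phi)<1$, then $c(\delta^{-1}\phi)<0$ and $\delta^{-1}\phi$ is not right-veering. So we may assume the latter condition, which says that $\psi^{-1}$ is not right-veering on $S_1$. Then there is an arc $b\subset S_1$ starting at $x$ with $\psi^{-1}(b)\prec b$, and $a=\psi^{-1}(b)$ satisfies $a\prec\psi(a)$. Lemma \ref{lem:HKM} gives arcs
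\[
a=a_0\prec a_1\prec\dots\prec a_k=\psi(a)
\]
in $S_1$, with consecutive arcs having disjoint interiors. Choose $\eta$ so small that none of them ends on $D$. Extend each $a_i$ radially from its end to $\partial S$, obtaining a leg $\gamma_i$. Note that $\gamma_k=\psi(\gamma_0)$.

If $a_{i-1}$ and $a_i$ have different ends, then $\gamma_{i-1}\to\gamma_i$ is a step. If they have the same end, we separate the ends slightly, which changes $\gamma_i$ by a slide. In both cases $\gamma_{i-1}\to\gamma_i[u_i]$ is a step for some $u_i$. Hence
\[
\gamma_0\to\gamma_1[u_1]\to\gamma_2[u_1+u_2]\to\dots\to\psi(\gamma_0)[u_1+\dots+u_k]
\]
is a chain.

We check that $\psi(\gamma_0)$ is not a slide of $\gamma_0$. Suppose that $\psi(\gamma_0)=\gamma_0[u]$. These legs end at the same point as $\gamma_0$, so $u\in\Z$. Let $\widehat F$ be $F$ with a disk glued to $\partial S$. In $\widehat F$, the arc $\gamma_0[u]$ is homotopic to $\gamma_0$ relative to its endpoints, and so $\psi(a)$ is homotopic to $a$. But $\widehat F$ is $S_1$ with a disk attached along an interval of its boundary, so it deformation retracts to $S_1$. Thus $\psi(a)$ and $a$ are homotopic, and hence isotopic, in $S_1$ relative to their endpoints. This contradicts $a\prec\psi(a)$.

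Lemma \ref{lem:spin} now gives a chain from $\gamma_0$ to $\psi(\gamma_0)[1]$, which is $\Phi^{-1}(\gamma_0)$ by \eqref{eq:slide}. Proposition \ref{prop:chain} completes the proof.
\end{proof}

\subsection{Fibered knots with $\tbb=0$}

The upper bound in the next proof is the covering argument by which Giroux \cite{GirouxBundles} bounds the twisting of a contact structure transverse to the fibers of a circle bundle.

\begin{proof}[Proof of Proposition \ref{prop:bundle}]
Let $Y$ be the circle bundle of Euler number $-1$ over the closed surface of genus $g$. Give it a connection form $\alpha$, with fibers of length $2\pi$, such that $d\alpha$ is the pullback of a positive area form. A section over the complement of a point closes up to a surface whose boundary is a single fiber $K$. The translates of this surface under the circle action are the pages of the open book with monodromy $\delta$. The Reeb field of $\alpha$ generates the action, so $\xi_K=\ker\alpha$. The binding has self-linking number $2g-1$ and is therefore Bennequin-sharp. By Theorem \ref{thm:zero}, $\tbb_{\xi_K}(K)\geq0$.

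Every other fiber meets a page once, positively. So the framing of $K$ by nearby fibers is $+1$ relative to the Seifert framing. Let $L$ be a Legendrian representative of $K$, and carry this framing to $L$ along a smooth isotopy. The contact framing of $L$ differs from it by $\tb(L)-1$.

Pull the bundle back to the universal cover $\R^2$ of the base. The isotopy lifts to an isotopy from a fiber to a Legendrian knot $\widetilde L$, and the lift stays over a compact disk $B\subset\R^2$. By Moser's theorem and a gauge transformation, we may assume that over $B$ the form is $d\theta+r^2d\varphi$. Here $\theta$ is the fiber coordinate and $(r,\varphi)$ are polar coordinates. The map
\[
(r,\varphi,\theta)\longmapsto(1+r^2)^{-1/2}\,(e^{i\theta},re^{i\varphi})
\]
is a contact embedding of $B\times S^1$ in $(S^3,\xi_{std})$. It sends the fibers to unknots with pairwise linking number $0$. So $\widetilde L$ becomes a Legendrian unknot with Thurston--Bennequin number $\tb(L)-1$. The Bennequin inequality gives $\tb(L)-1\leq-1$.
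\end{proof}

\begin{rem}\label{rem:237}
There is also a genus one example in a homology sphere, with a different proof. Let $K$ be the core of $(-1)$-surgery on the right-handed trefoil $T$, a fibered knot in $\Sigma(2,3,7)$. Its monodromy is that of $T$ composed with $\delta$, so $\xi_K$ is Stein fillable. If $K$ had a representative with $\tb=1$ in $\xi_K$, then contact $(-\frac12)$-surgery on it would give a Stein fillable structure on the smooth $\frac12$-surgery on $K$. That manifold is $S^3_{+1}(T)$, which has no tight contact structure \cite{EH}. Hence $\tbb_{\xi_K}(K)=0$.
\end{rem}

\end{document}
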